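\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\etalchar}[1]{$^{#1}$}

\begin{document}

\title{Spherical Separability of Curved Sites}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set of sites is separable from the remaining sites if some halfspace, or some ball, meets all of the former and none of the latter. This paper studies two problems on semialgebraic sites of dimension $k$ and constant description complexity.

First, we determine how neighborly such sites can be. In $\R^D$ there exist $r$ arbitrarily large classes of sites, all of whose transversals are separable by halfspaces, if and only if $r\le (k+1)D/(k+2)$. For points this is the classical threshold $D/2$.

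The second problem is to count the separable sets. We prove that the Euclidean Voronoi diagram of $n$ sites in $\R^d$, taken from a family with $N$ parameters, has complexity $O(n^{d+1-\lceil (d+1)/(k+2)\rceil/N+\eps})$. The parameters are arbitrary real numbers. For $N=1$ the exponent is optimal for all $d$ and $k$. In particular, the exponent for rulings of algebraic surfaces is $\lceil 2d/3\rceil$.
\end{abstract}

\section{Introduction}

Let $S$ be a finite collection of compact subsets of $\R^D$, called {\em sites}. We say that $T\subset S$ is {\em separable} in $S$ if there is an affine function which takes a negative value on each site of $T$ and is positive on all of every other site. If a supporting hyperplane of the convex hull of $S$ touches exactly the sites of $T$, then $T$ is separable. Stereographic projection turns separation by spheres in $\R^d$ into separation by hyperplanes in $\R^{d+1}$ \cite{lay}. Hence separable sets also describe the faces of Euclidean Voronoi diagrams.

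In the plane, separation by circles is well understood. O'Rourke, Kosaraju and Megiddo \cite{okm} treat sets of points. Boissonnat, Czyzowicz, Devillers and Yvinec \cite{bcdy} treat simple polygons, and the largest circles separating two sets of segments are computed in \cite{bcduy}. The authors of \cite{bcdy} ask for extensions to higher dimensions. Their discussion of largest separating circles shows what such an extension has to face: the candidates include the vertices of the Voronoi diagram of the obstacles. In higher dimensions the size of this diagram is poorly understood as soon as the sites are not points.

For points the situation is classical. A polytope in $\R^D$ with many vertices may be $\lfloor D/2\rfloor$-neighborly, and not more \cite{gale}. By the van Kampen--Flores theorem (see \cite{mat}), the threshold is the same if only the transversals of $r$ large classes are required to be faces. McMullen's Upper Bound Theorem \cite{mcm} shows that $\lfloor D/2\rfloor$ is also the exponent of the number of faces.

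For general sites in $\R^d$, Sharir's theorem on lower envelopes \cite{sha} bounds the size of the Voronoi diagram by $O(n^{d+\eps})$. This bound ignores the dimension of the sites. Aronov \cite{aro} gives a lower bound of $\Omega(n^{d-1})$ for $(d-2)$-flats. Glisse \cite{gli} gives $\Omega(n^{\lceil 2d/3\rceil})$ for lines, and an exponent of about $(k+1)d/(k+2)$ for $k$-flats. In $\R^3$, quadratic or nearly quadratic upper bounds were proved for lines with a fixed number of orientations \cite{ks}, for certain families whose distance functions can be linearized \cite{wck}, and recently for the lines of one ruling of a quadric \cite{ph}.

In this paper we study two problems. In section 3 we show that the neighborliness threshold for $k$-dimensional sites in $\R^D$ is exactly
\[
\rho=\left\lfloor \frac{(k+1)D}{k+2}\right\rfloor=D-\left\lceil\frac{D}{k+2}\right\rceil .
\]
This holds for all semialgebraic sites of constant description complexity. They need not be convex, disjoint or in general position. Informally, each class uses up one degree of freedom of the separating hyperplane, and so does each independent point of contact. A point of contact can account for its own class and for at most $k$ others. Thus $r$ classes need dimension at least $r+r/(k+1)$.

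In section 4 we count separable sets and faces of Voronoi diagrams when the sites come from a family with $N$ parameters. For $N=1$, for instance rulings of algebraic surfaces or positions of an object along an algebraic motion, the exponent is $\rho$. This matches Glisse's lower bound for lines in every dimension $d\ge3$. For any fixed $N$ and $k$, the exponent is smaller than Sharir's by an amount growing linearly with $d$. We do not obtain the exponent $\rho$ for unrestricted sites, and for arbitrary lines our bound on the whole diagram does not improve on \cite{sha}.

\section{Preliminaries}

A {\em family} with $N\ge1$ parameters is a continuous semialgebraic map $\phi:U\times V\to\R^D$, where $U\subset\R^N$ is open and $V$ is compact, of dimension at most $k$. Its sites are the sets $\phi(t,V)$, $t\in U$. By Hardt's triviality theorem \cite[section 9.3]{bcr}, any semialgebraic collection of nonempty compact sets of dimension at most $k$, indexed by a set of dimension at most $N$, is the union of a bounded number of families. In particular, all such sites of a given description complexity form finitely many families, for a suitable $N$. Constants may depend on $D$, $N$, $\eps$, the description complexity, and the size of the sets being counted.

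An {\em $(r,s)$-grid} consists of $r$ disjoint classes of $s$ sites each, such that every transversal (one site from each class) is separable in the union of the classes. Deleting a class from a grid leaves a grid. We write $[r]=\{1,\dots,r\}$. For $y,p\in\R^D$ we put $y[p]=1+y\cdot p$, and we say that $y$ is positive at $p$ if $y[p]>0$.

In section 3 it is convenient to apply Ramsey's theorem in its infinite form. We work in a real closed field $\K\supset\R$, sufficiently saturated and homogeneous, and formulas may always use real constants. A sequence is {\em indiscernible over} a set $C$ if any two increasing tuples of the same length from it satisfy the same formulas with parameters in $C$. Several sequences are {\em mutually indiscernible over} $C$ if each is indiscernible over $C$ together with all the others. We use three known facts.

\begin{itemize}
\item[(F1)] Given $C$ and finitely many infinite sequences, there exist sequences, indexed by any prescribed countable orders and mutually indiscernible over $C$, with the following property. Every formula over $C$ which holds for all choices of increasing tuples from the old sequences holds for all such choices from the new ones \cite[chapter 4]{sim}.

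\item[(F2)] If $\kappa+1$ sequences are mutually indiscernible over $C$, and $v$ belongs to a semialgebraic set of dimension at most $\kappa$ defined over $\R$, then one of the sequences is indiscernible over $C\cup\{v\}$. This says that dp-rank is bounded by dimension \cite{kou,sw}.

\item[(F3)] For each semialgebraic relation $\psi(y,t)$ there is a constant $L$ as follows. For any point $x$ and any finite nonempty set $A$, there is a semialgebraic set containing $x$, defined over at most $L$ members of $A$, on which $\psi(\cdot,t)$ has a constant truth value for every $t\in A$ \cite{cegs,cgs}.
\end{itemize}

In section 4 we use polynomial partitions \cite{gk}. For a finite set $P\subset\R^N$ and $E\ge2$, there is a nonzero polynomial of degree $O(E)$ whose zero set divides $\R^N$ into $O(E^N)$ open connected cells, each containing at most $|P|/E^N$ points of $P$. A hypersurface of bounded degree meets $O(E^{N-1})$ of these cells \cite{bb}.

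\section{Grids of Separable Sites}

We first give a condition which forces the dimension $D$ to be large. We then show that large grids satisfy it.

Let $1\le m\le r$, and call a set $M\subset[r]$ {\em small} if $|M|<m$. The empty set is small. Let $Q$ denote the cube $[0,2]^r$.

\begin{lemma}
\label{obstruction}
Suppose that to each small $M$ is assigned a nonempty set $F(M)\subset[r]$, with $F(M')\subset F(M)$ whenever $M\subset M'$. Suppose that $x$, $z_M$ ($M$ small) and $p_l$ ($l\in[r]$) are continuous semialgebraic maps from $Q$ to $\R^D$ such that, for all $u,u'\in Q$,
\begin{itemize}
\item[(a)] $x(u)$ is negative at $p_l(u)$ for every $l$, and $z_M(u)$ is negative at $p_l(u)$ for $l\in M$;
\item[(b)] $z_M(u)$ is positive at $p_l(u')$ for $l\in F(M)$;
\item[(c)] $x(u)$ and all $z_M(u)$ are positive at $p_l(u')$ if $u_l=0$ and $u'_l\ge1$, and also if $u_l=2$ and $u'_l\le1$.
\end{itemize}
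Then $D\ge r+m$.
\end{lemma}

{\em Proof:}
For $y\in\R^D$ let
\[
h_l^-(y)=\min_{u\in Q,\ u_l\le1}y[p_l(u)],\qquad h_l^+(y)=\min_{u\in Q,\ u_l\ge1}y[p_l(u)].
\]
These functions are continuous and semialgebraic. Given $\theta=(\theta_l^-,\theta_l^+)_{l\in[r]}\in\R^{2r}$, put
\[
g_l^\pm=h_l^\pm-\theta_l^\pm,\qquad g_l=\min(g_l^-,g_l^+),\qquad g=\max_l g_l .
\]
Let $B$ be the simplicial complex whose vertices are the small sets and whose simplices are their chains under inclusion. It is a cone with apex $\emptyset$. Denote by $b_M$ the barycentric coordinates of $b\in B$. On the contractible compact polyhedron $X=Q\times B\times[0,1]$ define
\[
Y(u,b,\lambda)=(1-\lambda)\,x(u)+\lambda\sum_M b_M\,z_M(u).
\]
For $\theta=0$, the following inequalities hold at the point $Y(u,b,\lambda)$.
\begin{itemize}
\item[(i)] If $\lambda=0$, then $g<0$.
\item[(ii)] If $\lambda=1$, then $g>0$.
\item[(iii)] If $l$ belongs to every $M$ with $b_M>0$, then $g_l<0$.
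\item[(iv)] If $u_l=0$, then $g_l^+>0$. If $u_l=2$, then $g_l^->0$.
\end{itemize}
Indeed, (i) and (iii) follow from (a), and (iv) follows from (c). For (ii), let $M'$ be the largest set with $b_{M'}>0$ and take $l\in F(M')$. Then $l\in F(M)$ whenever $b_M>0$, so $g_l>0$ by (b). Each of (i)--(iv) is a strict inequality on a compact subset of $X$. Hence they all remain true when $\theta$ lies in some neighborhood $\Theta$ of $0$.

Fix $\theta\in\Theta$ and consider the compact set
\[
Z=\{y\in Y(X):\ g(y)=0,\ \ g_l^-(y)=g_l^+(y)\mbox{ for all }l\}.
\]
We claim that at some point of $Z$ at least $m$ of the functions $g_l$ vanish. Suppose not. By compactness there is $\eta>0$ such that, at each point of $Z$, fewer than $m$ of the $g_l$ exceed $-\eta$. For $y\in Z$, the sets $\{l:g_l(y)>\tau\}$, with $-\eta<\tau<0$, form a chain of small sets. Let $\nu(y)\in B$ be the point whose coordinate at $M$ is the proportion of those $\tau$ for which this set equals $M$. The map $\nu:Z\to B$ is continuous. As $B$ is a contractible compact polyhedron, $\nu$ extends to a continuous map $\R^D\to B$.

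Writing $y=Y(u,b,\lambda)$, define a continuous map from $X$ to itself by
\[
u_l\mapsto u_l+g_l^+(y)-g_l^-(y),\qquad b\mapsto\nu(y),\qquad \lambda\mapsto\lambda-g(y),
\]
where the new $u_l$ is truncated to $[0,2]$ and the new $\lambda$ to $[0,1]$. By the Lefschetz theorem it has a fixed point $(u,b,\lambda)$.

By (i) and (ii), $\lambda$ is neither $0$ nor $1$, so $g(y)=0$. If $u_l=0$, then $g_l^+(y)>0$ by (iv), while $g_l(y)\le0$ gives $g_l^-(y)\le0$. Thus $u_l$ would increase. The case $u_l=2$ is excluded in the same way. Hence $g_l^-(y)=g_l^+(y)$ for all $l$, and $y\in Z$. Choose $l$ with $g_l(y)=0$. This index belongs to every set having positive weight in $\nu(y)=b$. By (iii), $g_l(y)<0$. This contradiction proves the claim.

Consequently, for every $\theta\in\Theta$ there exist $y\in\R^D$ and $J\subset[r]$ with $|J|=m$ such that
\[
\theta_l^--\theta_l^+=h_l^-(y)-h_l^+(y)\quad(l\in[r]),\qquad \theta_l^+=h_l^+(y)\quad(l\in J).
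\]
For a given $J$, these equations express $\theta$ as a semialgebraic function of $y$ and of the $r-m$ numbers $\theta_l^+$, $l\notin J$. So $\Theta$ is covered by finitely many semialgebraic sets of dimension at most $D+r-m$, and $2r\le D+r-m$.
\hfill$\diamondsuit$

\subsection{The Construction}

Suppose that sites of dimension at most $k$ and of a fixed description complexity form $(r,s)$-grids for all $s$. Put $m=\lceil r/(k+1)\rceil$. We construct the maps of Lemma \ref{obstruction}, starting with their values at one corner of $Q$.

In each grid delete one site from every class, and translate the grid so that the origin lies on a deleted site. The separating functions of the remaining transversals are positive at the origin, so we may take them of the form $p\mapsto y[p]$. The translated sites still belong to finitely many families. Passing to smaller grids, we may assume that class $l$ always comes from one family $\phi_l:U_l\times V_l\to\R^D$.

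By compactness and (F1), there exist in $\K$ mutually indiscernible sequences of parameters $I_l=(t_{l,c})_{c\in\Q}$, $l\in[r]$, such that any $s$ of the sites $a_{l,c}=\phi_l(t_{l,c},V_l)$ from each sequence form a grid, with separating functions of this form. By saturation there exist $x\in\K^D$ and $v_l\in V_l$ such that $x$ is negative at each point $p_l=\phi_l(t_{l,0},v_l)$ and positive on every $a_{l,c}$ with $c\ne0$.

We may assume, moreover, that
\begin{itemize}
\item[($*$)] the $2r$ half-sequences $(t_{l,c})_{c<0}$ and $(t_{l,c})_{c>0}$ are mutually indiscernible over $x$, the $v_l$ and the $t_{l,0}$.
\end{itemize}
To obtain this, apply (F1) to the half-sequences. The positivity of $x$ is preserved. The mutual indiscernibility of the whole sequences $I_l$ is preserved too, since the truth of a formula in the $t_{l,c}$ depends only on the order of the indices within each sequence.

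Next we replace $x$ by sets which depend on one sequence only. Fix $l$ and apply (F3) to $x$, to the relation ``$y$ is positive on $\phi_l(t,V_l)$'', and to the parameters with indices $\pm1,\dots,\pm(L+1)$. We get a set $\Delta_l\ni x$, all of whose members are positive on these $2L+2$ sites. At most $L$ indices occur in its definition, so two of the chosen indices $\alpha<0<\beta$ do not occur.

Call a defining index {\em inner} if it lies between $\alpha$ and $\beta$, and {\em outer} otherwise. Reindex $I_l$ by an increasing bijection of $\Q$ fixing $0$, so that the inner indices lie in $(-\frac14,\frac14)$ and the outer ones lie outside $[-4,4]$. For $j=0,1,2,3$, let $\Delta_{l,j}$ be the set obtained from the definition of $\Delta_l$ by adding $j$ to all inner indices. An index $j'\in\{0,1,2,3\}$ other than $j$ is placed among the defining indices of $\Delta_{l,j}$ in the same way as $\alpha$ or $\beta$ among those of $\Delta_l$. By indiscernibility,
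\begin{equation}
\label{avoid}
\mbox{every member of $\Delta_{l,j}$ is positive on $a_{l,j'}$, for distinct $j,j'\in\{0,1,2,3\}$.}
\end{equation}

Let $I'_l$ be the sequence $I_l$ without its term $t_{l,0}$. For a small set $M$, write $v_M=(v_i)_{i\in M}$ and $t_M=(t_{i,0})_{i\in M}$. Let $F(M)$ be the set of those $l\notin M$ for which $I'_l$ is indiscernible over $v_M$, $t_M$ and all $I'_i$, $i\ne l$. Clearly $F(M')\subset F(M)$ when $M\subset M'$. The next lemma is the only place where the dimension of the sites is used.

\begin{lemma}
\label{free}
For every small $M$ the set $F(M)$ is nonempty. Moreover, there is a point $z_M$ which is negative at $p_i$ for $i\in M$, belongs to $\Delta_{l,3}$ for $l\in F(M)$, and belongs to $\Delta_{l,0}$ for all other $l$.
\end{lemma}

{\em Proof:}
Suppose that $F(M)$ is empty. For each $l\notin M$ there is then a formula $\psi_l$ which takes different truth values on two increasing tuples from $I'_l$. Its other parameters are $v_M$, $t_M$ and finitely many $t_{i,c}$ with $i\ne l$ and $c\ne0$. Choose $\delta>0$ smaller than all the numbers $|c|$ arising in this way, for all $l$.

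By ($*$), the truth of $\psi_l$ on an increasing tuple from $I'_l$ depends only on how many of its indices are negative. So both tuples may be taken from the sequence $I''_l=(t_{l,c})_{0<|c|<\delta}$. The sequences $I''_l$, $l\notin M$, are mutually indiscernible over the set $C$ formed by $t_M$ and all $t_{i,c}$ with $|c|\ge\delta$. None of them is indiscernible over $C\cup\{v_M\}$. But $v_M$ lies in $\prod_{i\in M}V_i$, which has dimension at most $k|M|$. By (F2), $r-|M|\le k|M|$. Hence $|M|\ge m$, a contradiction.

Now consider the statement that some point of $\Delta_{1,j_1}\cap\dots\cap\Delta_{r,j_r}$ is negative at all $p_i$, $i\in M$. Its parameters are $v_M$, $t_M$ and an increasing tuple from each $I'_l$. The point $x$ shows that it holds when all $j_l$ are $0$. Changing $j_l$ from $0$ to $3$ replaces the tuple from $I'_l$ by another increasing tuple, which preserves the statement if $l\in F(M)$. Making this change for the members of $F(M)$, one at a time, gives $z_M$.
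\hfill$\diamondsuit$

\subsection{The Extension to the Cube}

We move the points just found along the $r$ sequences, one sequence after another. The following lemma makes these motions continuous.

\begin{lemma}
\label{homotopy}
Let $\sigma$ be an automorphism of $\K$ fixing $\R$ and a finite set $C$. Let $\Gamma$ be a continuous semialgebraic map on the cube $[0,2]^j$ over $\K$, having a property $\Pi$ expressed by a formula with parameters in $C$. Let $\sigma\Gamma$ be the map obtained by applying $\sigma$ to the coefficients defining $\Gamma$. Then there is a semialgebraic homotopy from $\Gamma$ to $\sigma\Gamma$, all of whose stages have property $\Pi$.
\end{lemma}

{\em Proof:}
Write $\Gamma=\Gamma_{w}$, where $w$ is the vector of coefficients. The set $W$ of those $w'$ for which $\Gamma_{w'}$ is a continuous map with property $\Pi$ is semialgebraic and defined over $C$. Apply Hardt's theorem over the real closure of $\R(C)$. It divides $W$ into finitely many semialgebraically connected pieces, defined over $C$, over each of which the family of graphs of the $\Gamma_{w'}$ is trivial. As the graphs are closed and bounded, $\Gamma_{w'}(u)$ is jointly continuous in $(w',u)$ over each piece. The pieces are invariant under $\sigma$, so $w$ and $\sigma w$ lie in the same piece. A semialgebraic path between them in this piece gives the homotopy.
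\hfill$\diamondsuit$

\medskip
Call a {\em configuration} any tuple $(x,(z_M),(p_l))$ of points of $\K^D$ such that $x$ is negative at every $p_l$, $z_M$ is negative at $p_l$ for $l\in M$, and $z_M\in\Delta_{l,3}$ for $l\in F(M)$. It has {\em position $j$ in direction $l$} if $p_l\in a_{l,j}$, $x\in\Delta_{l,j}$, and $z_M\in\Delta_{l,j}$ whenever $l\notin F(M)$. Lemma \ref{free} provides a configuration having position $0$ in all directions.

Let $P_l^-$ be the set of points at which all members of $\Delta_{l,2}\cup\Delta_{l,3}$ are positive. Define $P_l^+$ in the same way from $\Delta_{l,0}\cup\Delta_{l,3}$. By (\ref{avoid}),
\[
a_{l,0}\cup a_{l,1}\subset P_l^-,\qquad a_{l,1}\cup a_{l,2}\subset P_l^+ .
\]
A map from a cube to configurations {\em sweeps} direction $l$ if
\begin{itemize}
\item it has position $0$ in direction $l$ when $u_l=0$, and position $2$ when $u_l=2$;
\item $p_l(u)\in P_l^-$ when $u_l\le1$, and $p_l(u)\in P_l^+$ when $u_l\ge1$.
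\end{itemize}

Suppose that $\Gamma$ is a continuous semialgebraic map from $[0,2]^{l-1}$ to configurations, which sweeps directions $1,\dots,l-1$ and has position $0$ everywhere in directions $l,\dots,r$. For $l=1$ we have such a map. We extend it by one more coordinate.

Choose two increasing bijections of $\Q$. The first adds $1$ on $[-\frac14,\frac14]$ and is the identity outside $(-4,\frac74)$. The second adds $1$ on $[\frac34,\frac54]$ and is the identity outside $(\frac14,\frac{11}4)$. Let them act on the indices of $I_l$. By mutual indiscernibility they extend to automorphisms $\sigma$ and $\sigma'$ of $\K$ which fix $\R$ and all other sequences. In direction $l$, $\sigma$ takes position $0$ to position $1$, and fixes the parameters of $\Delta_{l,2}$ and $\Delta_{l,3}$. Likewise $\sigma'$ takes position $1$ to position $2$, and fixes the parameters of $\Delta_{l,0}$ and $\Delta_{l,3}$.

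Let $\Pi$ be the property of being a map to configurations which sweeps the directions before $l$ and has position $0$ in the directions after $l$. Its parameters are fixed by both $\sigma$ and $\sigma'$. By Lemma \ref{homotopy}, $\Gamma$ is homotopic to $\sigma\Gamma$ through maps satisfying $\Pi$ and having $p_l\in P_l^-$ everywhere. The map $\sigma\Gamma$ has position $1$ in direction $l$, so it has $p_l\in P_l^+$ everywhere. By the same lemma it is homotopic to $\sigma'\sigma\Gamma$ through maps satisfying $\Pi$ and $p_l\in P_l^+$. Use the first homotopy for $u_l\in[0,1]$ and the second for $u_l\in[1,2]$. The resulting map on $[0,2]^l$ satisfies $\Pi$ and also sweeps direction $l$.

After $r$ steps we have a map on $Q$ sweeping all directions. It satisfies condition (a) of Lemma \ref{obstruction} by the definition of a configuration. It satisfies (b) because the members of $\Delta_{l,3}$ are positive on $P_l^-\cup P_l^+$. When $u_l=0$, the points $x(u)$ and $z_M(u)$ lie in $\Delta_{l,0}\cup\Delta_{l,3}$ and are therefore positive on $P_l^+$. The case $u_l=2$ is symmetric, so (c) holds.

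The existence of continuous maps of a given description complexity satisfying (a)--(c) is a first-order sentence. It holds in $\K$, hence in $\R$. Lemma \ref{obstruction} now gives $D\ge r+\lceil r/(k+1)\rceil$, that is, $r\le\rho$. We have proved the following.

\begin{theorem}
\label{grid}
For any $D$, $k$ and any bound on the description complexity there is a constant $s$ such that compact semialgebraic sites of dimension at most $k$ in $\R^D$ cannot form a $(\rho+1,s)$-grid, where $\rho=\lfloor(k+1)D/(k+2)\rfloor$.
\end{theorem}

\subsection{The Tightness of the Bound}

The next construction is a version, on the sphere, of Glisse's aggregation of grids \cite{gli}.

\begin{theorem}
\label{lower}
There are $\rho$ one-parameter families of spheres of dimension at most $k$, all lying on the unit sphere of $\R^D$, such that any $s$ sites from each family form a $(\rho,s)$-grid.
\end{theorem}

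{\em Proof:}
Write $\R^D$ as an orthogonal sum of $\lceil D/(k+2)\rceil$ subspaces, of dimensions $1\le h_i\le k+2$, and let $\Sigma_i$ be the unit sphere of the $i$-th subspace. For $1\le j<h_i$ take the family of sections of $\Sigma_i$ on which the $j$-th coordinate equals $t$, $0<t<1/D$. The number of families is $\sum(h_i-1)=\rho$.

Choose one site in each family. The chosen sites on $\Sigma_i$ have a common point $w_i$ with positive last coordinate, and no other site passes through $w_i$. On $\Sigma_i$ the function $1-p\cdot\sum_{i'}w_{i'}$ equals $1-p\cdot w_i$, which vanishes at $w_i$ and is positive elsewhere. Subtracting a small constant from it separates the chosen sites from any finite number of others.
\hfill$\diamondsuit$

\section{Counting Separable Sets}

In this section we show that a collection with many separable sets contains a large grid. The argument is in the spirit of the Zarankiewicz theorems for semialgebraic hypergraphs \cite{fpssz,do,ty}. Those theorems do not apply directly, because the separability of a set depends on all $n$ sites and is not a relation of constant description complexity.

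\subsection{Separation by Hyperplanes}

For a set $H$ of transversals of classes $A_1,\dots,A_q$, let $\partial_lH$ be the set of tuples obtained by deleting the $l$-th entry from the members of $H$. The {\em density} of a nonempty $H$ is $|H|/\sum_l|\partial_lH|$.

\begin{lemma}
\label{dense}
Fix $q$, $s$ and $\eps>0$, and let $n$ be large. Let $A_1,\dots,A_q$ be disjoint classes of at most $n$ sites, each class taken from one family with $N$ parameters. If a set $H$ of transversals, separable in the union of the classes, has density at least $n^{1-1/N+\eps}$, then these families contain a $(q,s)$-grid.
\end{lemma}

{\em Proof:}
We identify sites with their parameters. Separability survives small perturbations, so we may assume that all coordinates of all parameters are algebraically independent.

For each class we build a tree by repeated polynomial partitioning, with a constant $E$ to be chosen. The children of a node are its nonempty intersections with the cells, together with the single points lying on the zero set. By algebraic independence there are $O(E^N)$ such points, so a node has $O(E^N)$ children. The leaves are single sites, and the depth is at most $h=\lceil\log n/(N\log E)\rceil$.

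For a list $R$ of $q(s-1)$ sites, let $\Phi_R(a_1,\dots,a_q)$ state that some affine function takes a negative value on each $a_l$ and is positive on the sites of $R$. If $R$ and all arguments but one are fixed, $\Phi_R$ defines a subset of $\R^N$ whose description complexity does not depend on $E$. We say that it {\em splits} a node if it contains some but not all sites of the node. When it splits a child, one of its nonzero defining polynomials vanishes in the corresponding cell. So it splits at most $cE^{N-1}$ children of any node, with $c$ independent of $E$.

Fix an integer $K_0>qs^2+cqs^q$ and put $K=K_0E^{N-1}$. Choose the integer $E$ so large that
\[
K^h\le K\,n^{1-1/N+\eps/2}.
\]

We first select $K$ sibling nodes in each tree. Put $H_1=H$. For $\tau\in\partial_1H_1$, call a node of the first tree {\em heavy} if at least $K$ of its children contain a site $a$ with $(a,\tau)\in H_1$. For a given $\tau$, at most $K^h$ such sites $a$ have no heavy ancestor. The density of $H_1$ is at least $2K^h$, so for at least half of the members $(a,\tau)$ of $H_1$ the site $a$ has an ancestor which is heavy for $\tau$.

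Label each of these members by the depth of such an ancestor and by the positions of $K$ children which make it heavy. There are $O(\log n)$ labels. Keep the most frequent label, and group the members having it by their first entry $a$. Each group is a set of transversals of $A_2,\dots,A_q$. For each of these classes $A_l$, the numbers of tuples obtained from the groups by deleting the entry in $A_l$ add up to at most $|\partial_lH_1|$. Hence some group $H_2$ has density at least that of $H_1$ divided by $O(\log n)$. The site $a$ and the label determine a set ${\cal V}_1$ of $K$ sibling nodes. For every $\tau\in H_2$ and every $C\in{\cal V}_1$ there is $a'\in C$ with $(a',\tau)\in H_1$.

Repeat this with $H_2$ and the second tree, and so on, until $H_{q+1}$ consists of the empty tuple. For large $n$ the densities of $H_1,\dots,H_q$ all exceed $2K^h$. We obtain sets ${\cal V}_1,\dots,{\cal V}_q$ of $K$ siblings each. Given nodes $C_l\in{\cal V}_l$, we can now choose successively $a_q\in C_q$, $a_{q-1}\in C_{q-1},\dots,a_1\in C_1$ so that
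\begin{equation}
\label{triangular}
(a_1,\dots,a_q)\in H,\quad\mbox{and $a_l$ depends only on $C_l,\dots,C_q$.}
\end{equation}

It remains to remove the dependence of $a_l$ on the later nodes. Fix a representative $e(C)\in C$ of every node. Draw $s$ nodes from each ${\cal V}_l$, uniformly and independently. The probability that some node is drawn twice is at most $qs^2/K_0$.

Fix one of the $s^q$ ways of selecting one draw in each class. Let $C_1,\dots,C_q$ be the selected nodes, and let $R$ list the representatives of the other draws. If no node is drawn twice, $\Phi_R$ holds for the tuple (\ref{triangular}). Replace $a_1$ by $e(C_1)$, then $a_2$ by $e(C_2)$, and so on. The $l$-th replacement preserves $\Phi_R$ unless the set
\[
\{a:\ \Phi_R(e(C_1),\dots,e(C_{l-1}),\,a,\,a_{l+1},\dots,a_q)\}
\]
splits $C_l$. By (\ref{triangular}), this set is determined by draws other than $C_l$. So it splits $C_l$ with probability at most $cE^{N-1}/K=c/K_0$.

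The total probability of failure is at most $(qs^2+cqs^q)/K_0<1$. For a successful outcome, the representatives of the drawn nodes form a $(q,s)$-grid.
\hfill$\diamondsuit$

\begin{theorem}
\label{count}
Let $S$ be a collection of $n$ sites of dimension at most $k$ in $\R^D$, taken from a bounded number of families with $N$ parameters. For any fixed $q\ge\rho$ and $\eps>0$, the number of separable subsets of $S$ of size $q$ is
\[
O\bigl(n^{\,q-(q-\rho)/N+\eps}\bigr).
\]
For $N=1$ this is $O(n^{\rho+\eps})$ for every $q$, and the number of separable sets of size at most $q$ can be $\Omega(n^\rho)$.
\end{theorem}

{\em Proof:}
Let $f_q(n)$ be the largest number of separable transversals of $q$ classes of at most $n$ sites, each class taken from one of the families. Color the sites of $S$ at random with $q$ colors, and keep in each color the sites of one family. For a suitable choice, a constant fraction of the separable sets of size $q$ become separable transversals. So it suffices to bound $f_q(n)$.

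Clearly $f_\rho(n)\le n^\rho$. For $q>\rho$, Theorem \ref{grid} excludes $(q,s)$-grids for some constant $s$. Each set $\partial_lH$ consists of separable transversals of the remaining $q-1$ classes. Thus Lemma \ref{dense} gives, for large $n$,
\[
f_q(n)\le q\,n^{1-1/N+\eps}f_{q-1}(n).
\]
The upper bound follows by induction, after rescaling $\eps$. The lower bound is Theorem \ref{lower} with $s=\lfloor n/\rho\rfloor$.
\hfill$\diamondsuit$

\medskip
Observe that the case $q=\rho+1$ says something about unrestricted sites. Among $n$ sites of dimension $k$ and constant description complexity, only a polynomially small fraction of the sets of size $\rho+1$ can be separable. For size $\rho$ the fraction can be a positive constant.

\subsection{Separation by Spheres}

Consider now $n$ closed semialgebraic sites in $\R^d$, possibly unbounded. Call a set $T$ of sites a {\em Voronoi set} if it is the set of nearest sites of some point of $\R^d$. Similarly to \cite{gli}, we measure the complexity of the Voronoi diagram by the number of Voronoi sets of size at most $d+1$. In general position there are no larger Voronoi sets, and $d+1$ sites determine $O(1)$ vertices. The number of vertices of the diagram then obeys the same upper bounds.

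\begin{theorem}
\label{voronoi}
The Euclidean Voronoi diagram of $n$ closed sites of dimension at most $k$ in $\R^d$, taken from a semialgebraic collection of constant description complexity with $N$ parameters, has complexity
\[
O\bigl(n^{\,d+1-\frac1N\lceil\frac{d+1}{k+2}\rceil+\eps}\bigr).
\]
For $N=1$ the exponent is $\lfloor(k+1)(d+1)/(k+2)\rfloor+\eps$, which is optimal up to $\eps$.
\end{theorem}

{\em Proof:}
Map $\R^d$ into the unit sphere of $\R^D$, $D=d+1$, by inverse stereographic projection, and take the closures of the images of the sites. They are compact, have dimension at most $k$, and belong to a bounded number of families with $N$ parameters.

Let $T$ be the set of nearest sites of a point. A ball centered there, with radius slightly larger than the distance to $T$, meets each site of $T$ in its interior and is disjoint from the other sites. Its image is the intersection of the sphere with a closed halfspace missing the pole. So $T$ is separable. Apply Theorem \ref{count} for $\rho\le q\le D$, and the trivial bound $n^q$ for $q<\rho$.

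For the lower bound, project the sites of Theorem \ref{lower} from the point of $\Sigma_1$ whose last coordinate is $-1$. The functions $1-p\cdot\sum w_i$ are positive at this pole. Each of them therefore defines a ball of $\R^d$, possibly reduced to a point, which has no site in its interior and touches exactly the sites of one transversal. This gives $\Omega(n^\rho)$ Voronoi sets.
\hfill$\diamondsuit$

\medskip
For $k=1$ we have $\lfloor2(d+1)/3\rfloor=\lceil2d/3\rceil$. The lines in the construction of \cite{gli} belong to a bounded number of pencils of parallel lines, so we obtain the following.

\begin{corollary}
\label{lines}
The Voronoi diagram of $n$ lines in $\R^d$, $d\ge3$, taken from a bounded number of one-parameter algebraic families of bounded degree, has complexity $O(n^{\lceil2d/3\rceil+\eps})$. It has complexity $\Omega(n^{\lceil2d/3\rceil})$ in the worst case.
\end{corollary}

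\section{Conclusion and Open Problems}

We have considered two questions about the separability of $k$-dimensional sites. Section 3 determines their neighborliness threshold, $\lfloor(k+1)D/(k+2)\rfloor$, assuming only constant description complexity. Section 4 shows that the threshold is also the exponent for convex hulls and Voronoi diagrams when the sites come from one-parameter families.

The main open problem is to remove the dependence on $N$ from Theorem \ref{count}. We conjecture that the bound $O(n^{\rho+\eps})$ holds for all sites of constant description complexity. Theorem \ref{voronoi} improves on $O(n^{d+\eps})$ only when $N<\lceil(d+1)/(k+2)\rceil$, whereas arbitrary lines have $2d-2$ parameters. The loss occurs entirely in Lemma \ref{dense}. When $N\ge2$, a semialgebraic relation may have polynomially large density and contain no grid, as incidences between points and lines show. For $k=0$ the Upper Bound Theorem implies that convexity prevents this from raising the exponent. We do not know how to exploit convexity in this way for $k\ge1$.

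Our proof of Theorem \ref{grid} uses compactness and gives no explicit value of $s$. It would be interesting to know the size of the largest grid with $\rho+1$ classes, already for lines. It is also natural to ask whether the diagrams of Corollary \ref{lines} can be constructed in time close to their worst-case size.

\end{document}
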